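\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\GIR}{\mathrm{GIR}}
\newcommand{\SGIR}{\mathrm{SGIR}}
\newcommand{\MMS}{\mathrm{MMS}}
\floatname{algorithm}{Mechanism}

\title{Limits of Collusion Resistance in Fair Division of Indivisible Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a deterministic fair mechanism for indivisible goods can resist manipulation by additive agents.
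Huang, Tao, Yang, and Zhou proved that Round-Robin has an unbounded \emph{strong group incentive ratio (SGIR)} and a \emph{group incentive ratio (GIR)} of $c+1$ against coalitions of size $c\ge2$.
They conjectured that every reasonably fair mechanism has an unbounded SGIR and a GIR that grows with $c$, and noted that even the existence of a truthful fair mechanism is open beyond two agents.

We prove the SGIR part of the conjecture: with $n\ge3$ agents and sufficiently many goods, every mechanism that approximates envy-freeness up to one good (EF1) or the maximin share (MMS) has an infinite SGIR against coalitions of size two.
We also show that for every $n\ge2$, no truthful mechanism guarantees EF1 or a constant fraction of the MMS.
The GIR part depends on the fairness notion.
It holds for ordinal EF1 mechanisms, whose GIR is at least $c$.
It fails for approximate proportionality: for every $\epsilon>0$, some mechanism has GIR at most $1+\epsilon$ against all coalitions and guarantees a constant approximation of proportionality up to one good.
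For cardinal EF1 mechanisms, the growth of the GIR remains open.
\end{abstract}

\section{Introduction}

A mechanism for dividing indivisible goods can only be fair with respect to the preferences reported to it, so its guarantees depend on how much agents gain by lying.
The \emph{incentive ratio} is the largest factor by which one agent can raise her utility through a false report.
Round-Robin (RR), in which agents take turns picking goods, is \emph{envy-free up to one good (EF1)} and has incentive ratio $2$~\cite{XL20,TY23}.

Huang, Tao, Yang, and Zhou~\cite{HTYZ25} extended this measure to coalitions.
Their \emph{strong group incentive ratio (SGIR)} bounds the gain of every member, provided that no member is harmed.
Their \emph{group incentive ratio (GIR)} bounds the gain of the member who gains least.
They determined both ratios for three classical mechanisms.
For RR, the one among them that allocates indivisible goods, the SGIR is unbounded for coalitions of size $c\ge2$ and the GIR equals $c+1$.

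Is this a weakness of RR, or a consequence of fairness?
The authors of~\cite{HTYZ25} conjectured the latter: every reasonably fair mechanism should have an unbounded SGIR and a GIR that grows with $c$.
They also identified an obstacle.
The known impossibility results for unrestricted mechanisms concern two agents, and for three or more agents it was not known whether a fair mechanism can be truthful.
The two-agent results do not carry over, because further agents can absorb goods that the first two would otherwise have to split.

\subsection{Our Contributions}

We prove lower bounds that apply to all fair mechanisms, and we give a mechanism that beats the GIR of RR under a weaker fairness notion.
Table~\ref{tab:results} summarizes the results.
Throughout, mechanisms are deterministic and valuations are additive.

\begin{table}[t]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
 & Truthfulness & SGIR, $c\ge2$ & Best GIR \\ \midrule
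Ordinal EF1 & impossible & $+\infty$ for $n\ge3$ & in $[c,c+1]$ \\
EF1 & impossible & $+\infty$ for $n\ge3$ & at most $c+1$; growth open \\
Approximate proportionality & impossible & $+\infty$ for large $n$ & independent of $c$ \\ \bottomrule
\end{tabular}
\caption{Incentive guarantees compatible with fairness when there are sufficiently many goods. The first column holds for every $n\ge2$, and the lower bound $c$ for $n\ge c$. The upper bounds $c+1$ are from~\cite{HTYZ25}. The last row refers to Definition~\ref{def:fair}, and its last entry to Corollary~\ref{cor:gir}.}
\label{tab:results}
\end{table}

First, we prove the SGIR part of the conjecture (Theorem~\ref{thm:sgir}).
If the SGIR against pairs is finite, then in some instance an agent approves $n(n-1)/2$ goods and receives none of them.
For $n\ge3$, this rules out every positive approximation of EF1 or of the \emph{maximin share (MMS)}.
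The theorem extends~\cite[Theorem 6.3]{HTYZ25} from RR to all such mechanisms.
The condition $n\ge3$ is necessary (Proposition~\ref{prop:two}).

Second, we settle the existence of truthful fair mechanisms (Theorem~\ref{thm:truthful}).
For every $n\ge2$, no truthful mechanism guarantees a constant fraction of the proportional share up to a constant number of goods, even if goods may be discarded.
In particular, truthfulness is incompatible with EF1 and with every constant approximation of the MMS.
The proof uses Ramsey's theorem to construct a profile in which two agents can each secure a set of their favorite goods, although the two sets overlap.

Third, we show that the GIR part of the conjecture is false for approximate proportionality (Theorem~\ref{thm:gir} and Corollary~\ref{cor:gir}).
For every $\epsilon>0$, a GIR of $1+\epsilon$ against coalitions of any size is compatible with a constant approximation of \emph{proportionality up to one good (PROP1)}.
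By our second result, $\epsilon$ cannot be zero.
With a larger constant GIR, the mechanism guarantees any prescribed fraction $\alpha<1$ of the proportional share, up to a constant number of goods.
It is not approximately envy-free.

Finally, the GIR part is true for ordinal EF1 mechanisms, among which RR is optimal up to an additive $1$ (Theorem~\ref{thm:ordinal}).
We do not decide whether a cardinal EF1 mechanism can have constant GIR.

\subsection{Related Work}

Amanatidis, Birmpas, and Markakis~\cite{ABM16} studied truthful approximation of the MMS.
Amanatidis, Birmpas, Christodoulou, and Markakis~\cite{ABCM17} characterized truthful mechanisms for two agents when all goods must be allocated, and deduced that they guarantee neither EF1 nor a constant fraction of the MMS.
In the same setting, Tao and Yang~\cite{TY23} proved that EF1 forces an incentive ratio of at least $1.5$.
The closest result for general $n$ is due to Babaioff and Manaker Morag~\cite{BM24}.
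They proved these impossibilities for mechanisms that are also non-bossy and neutral, and asked whether either assumption can be dropped.
We drop both, at the price of needing many more goods.
Like~\cite{ABCM17,BM24}, we use valuations in which each good outweighs all less valuable goods together.
Randomization changes the picture: truthfulness in expectation is compatible with nontrivial ex-post fairness~\cite{BT24,BFM26}, including a constant fraction of the MMS~\cite{MTW26}, although not with every such fraction~\cite{BF26}.

For binary valuations, EF1 is compatible with the weak form of group strategyproofness, in which all members must strictly gain~\cite{HPPS20}.
When members may be indifferent, impossibility results are known in the presence of efficiency, for house allocation~\cite{Ehl02} and for dichotomous submodular valuations~\cite{BEF21}.
Suksompong and Teh~\cite{ST22} asked whether the strong form is compatible with fairness for binary valuations.
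Theorem~\ref{thm:sgir} gives a negative answer for EF1 and the MMS, with no efficiency assumption.

Several of our tools are borrowed.
Using Ramsey's theorem to make an arbitrary algorithm depend only on relative order is a standard device~\cite{Yao81}, and Lemma~\ref{lem:rich} is in the spirit of Pt\'ak's lemma on convex means~\cite{Pta59}.
Our mechanism follows Fink's cake-cutting protocol~\cite{Fin64}, in which each arriving agent takes a small part of the earlier bundles.
From~\cite{HTYZ25} we take the idea of analyzing the first member of a coalition, and the geometrically growing sets of goods in Section~\ref{sec:ordinal}.

\section{Preliminaries}

There are $n$ agents and $m$ indivisible goods.
Agent $a\in[n]$ has an additive valuation $v_a$ with non-negative values.
It is \emph{binary} if each good has value $0$ or $1$, and we then say that she \emph{approves} the goods of value $1$.
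An \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of $[m]$, unless we explicitly allow goods to be discarded.

\paragraph{Mechanisms.}
A \emph{mechanism} $\calM$ for given $n$ and $m$ maps each profile of reported valuations to an allocation.
An \emph{ordinal} mechanism receives only a strict ranking from each agent.
A ranking is \emph{consistent} with a valuation if it places goods of larger value first, with ties broken arbitrarily.
A mechanism has a fairness property if its output always has that property for the reported valuations or, in the ordinal case, for all valuations consistent with the reported rankings.

\paragraph{Fairness.}
Let $\alpha\in(0,1]$.
An allocation is \emph{$\alpha$-EF$k$} if for all $a,b$ there is $S\subseteq A_b$ with $|S|\le k$ and $v_a(A_a)\ge\alpha v_a(A_b\setminus S)$; EF1 is the case $\alpha=k=1$.
It is \emph{$\alpha$-PROP1} if $v_a(A_a)+\max_{g\notin A_a}v_a(g)\ge\alpha v_a([m])/n$ for all $a$, where an empty maximum is $0$.
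Let $\MMS_a^d$ be the maximum, over partitions of $[m]$ into $d$ bundles, of the least value of a bundle to $a$.
An allocation is \emph{$\alpha$-MMS} if $v_a(A_a)\ge\alpha\MMS_a^n$ for all $a$, and \emph{$1$-out-of-$d$ MMS} if $v_a(A_a)\ge\MMS_a^d$ for all $a$.
Our lower bounds need only the following weak requirements.

\begin{definition}\label{def:fair}
For $k\ge0$, an allocation is \emph{$(\alpha,k)$-fair} if
\[
v_a(A_a)\ge\frac{\alpha}{n}\,v_a([m])-k\max_{g\in[m]}v_a(g)\qquad\text{for all }a\in[n].
\]
A mechanism is \emph{$K$-fulfilling} if, on binary profiles, every agent who approves at least $K$ goods receives one of them.
\end{definition}

The second notion adapts the fulfillment property of~\cite{GPTV23}.
Averaging over $b$ shows that $\alpha$-EF$k$ implies $(\alpha,k)$-fairness.
Both $\alpha$-PROP1 and $\alpha$-MMS imply $(\alpha,1)$-fairness.
For the latter, repeatedly adding a good to the least valuable bundle shows that $\MMS_a^n\ge v_a([m])/n-\max_g v_a(g)$.

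Every $(\alpha,k)$-fair mechanism is $(\lfloor kn/\alpha\rfloor+1)$-fulfilling.
Every $\alpha$-MMS mechanism is $n$-fulfilling.
So is every $\alpha$-EF1 mechanism: if an agent receives none of $n$ approved goods, another agent holds two of them.

\subsection{Group Incentive Ratio}

Fix a true profile and a coalition $C$ with $1\le|C|\le c$.
Let $A$ be the allocation under truthful reports, and let $A'$ be the allocation after the members of $C$ change their reports.

\begin{definition}[\cite{HTYZ25}]
$\SGIR_{\calM}(c)$ is the least $R\ge1$ such that, whenever $v_a(A'_a)\ge v_a(A_a)$ for all $a\in C$, we have $v_a(A'_a)\le R\,v_a(A_a)$ for all $a\in C$.
$\GIR_{\calM}(c)$ is the least $R\ge1$ such that we always have $v_a(A'_a)\le R\,v_a(A_a)$ for some $a\in C$.
A ratio is $+\infty$ if no such $R$ exists.
\end{definition}

Both ratios are nondecreasing in $c$.
For $c=1$ they equal the \emph{incentive ratio}, and $\calM$ is \emph{truthful} if this ratio is $1$.
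We use one result of~\cite[Theorem 5.1]{HTYZ25}: $\GIR_{\mathrm{RR}}(c)\le c+1$ for all $n$, $m$, and $c$.

\section{Strong Group Incentive Ratio}

In this section, we show that even a minimal fairness requirement makes the SGIR infinite.

\begin{theorem}\label{thm:sgir}
Let $n\ge2$ and $K=n(n-1)/2$, and let $m$ be sufficiently large in terms of $n$.
Every $K$-fulfilling mechanism $\calM$ has $\SGIR_{\calM}(c)=+\infty$ for all $c\ge2$.
This holds even if all valuations and reports are binary and goods may be discarded.
\end{theorem}

Since $n\le K$ for $n\ge3$, and $kn/\alpha+1\le K$ for $n\ge2k/\alpha+2$, we obtain the following.

\begin{corollary}
For sufficiently large $m$ and every $c\ge2$, the SGIR is infinite for all $\alpha$-EF1 and $\alpha$-MMS mechanisms when $n\ge3$, and for all $(\alpha,k)$-fair mechanisms when $n\ge2k/\alpha+2$.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:sgir}}

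Suppose that $\calM$ is $K$-fulfilling and $\SGIR_{\calM}(2)$ is finite.
Then no coalition of at most two agents can raise a member's utility from zero to a positive value without harming a member.

We write a binary profile as $T=(T_1,\dots,T_n)$, where $T_a$ is the set approved by $a$.
Agent $a$ \emph{wins} at $T$ if she receives a good in $T_a$, and \emph{loses} otherwise.
In particular, she loses if $T_a=\emptyset$.
Let $F_a(T_{-a})$ be the set of goods that she cannot obtain by any binary report against $T_{-a}$.

\begin{lemma}\label{lem:basic}
The following hold for every binary profile $T$.
\begin{enumerate}
\item[(a)] $|F_a(T_{-a})|<K$, and $a$ wins if and only if $T_a\not\subseteq F_a(T_{-a})$.
\item[(b)] A loser remains a loser when other agents with empty sets change their reports.
\item[(c)] If $b$ loses, replacing $T_b$ by $\emptyset$ does not change whether any other agent wins.
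\end{enumerate}
\end{lemma}

\begin{proof}
An agent who approves exactly $F_a(T_{-a})$ loses, so this set has fewer than $K$ goods.
A winner can obviously obtain an approved good.
A loser cannot, since she would otherwise move from zero to positive utility on her own.
This proves (a).

If $a$ and $b$ both lose, then $a$ still loses after any change of $b$'s report, as otherwise $\{a,b\}$ would be a forbidden coalition.
Applying this to one agent at a time gives (b).
Applying it to the change from $T_b$ to $\emptyset$, and to the reverse change, gives (c).
\end{proof}

Next, we find a set of goods on which the mechanism has a simple structure.

\begin{lemma}\label{lem:structure}
There are a set $G$ of $K$ goods and a numbering of the agents with the following properties.
\begin{enumerate}
\item[(P1)] If $a<b$ and $g\in G$, then $b$ loses when $T_a=T_b=\{g\}$ and all other sets are empty.
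\item[(P2)] If all approved sets lie in $G$, then any agent who is the only one to approve some good wins.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a), all but at most $nK$ goods lie outside $F_a(\emptyset,\dots,\emptyset)$ for every $a$.
Fix such a good $g$.
For a nonempty set $Q$ of agents, the \emph{contest} $Q$ is the profile in which the agents in $Q$ approve $\{g\}$ and the others approve nothing.
A contest has at most one winner.
It has at least one, because otherwise removing losers by Lemma~\ref{lem:basic}(c) would leave a contest with a single, losing participant, contrary to the choice of $g$.
Removing losers also shows that the winner $a$ of $Q$ wins the contest $\{a,b\}$ for each $b\in Q$.

Order the agents by repeatedly selecting the winner of the contest among those not yet selected.
This order satisfies (P1) for $g$.
Some order arises for a set $G_1$ of at least $(m-nK)/n!$ goods, and we number the agents accordingly.

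Draw distinct goods $g_1,\dots,g_K$ uniformly from $G_1$.
Call $i$ \emph{bad} if $g_i\in F_a(T_{-a})$ for some $a$ and some $T_{-a}$ whose sets lie in $\{g_j:j\ne i\}$.
Given the other $K-1$ goods, at most $nK2^{nK}$ choices of $g_i$ make $i$ bad.
So some index is bad with probability at most $nK^22^{nK}/(|G_1|-K+1)$, which is less than $1$ for large $m$.
Let $G$ be a draw with no bad index.
Then (P2) follows from Lemma~\ref{lem:basic}(a).
\end{proof}

The main step shows that agent $a$ can keep any $n-a$ goods of $G$ away from agent $n$.

\begin{lemma}\label{lem:block}
Let $a<n$, let $S\subseteq G$ have size $n-a$, and let $g\in S$.
Then agent $n$ loses when $T_a=S$, $T_n=\{g\}$, and all other sets are empty.
\end{lemma}

\begin{proof}
Write $S=\{g_{a+1},\dots,g_n\}$ with $g_n=g$.
For $S'\subseteq S$, let $\pi(S')$ be the profile in which $a$ approves $S'$, each $b>a$ approves $\{g_b\}$, and the others approve nothing.
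We prove by induction on $|S'|$ that $a$ receives all of $S'$ at $\pi(S')$.

Suppose that $S'=\{g_b\}$.
Agent $b$ loses by (P1) and Lemma~\ref{lem:basic}(b).
Once $T_b$ is emptied, $a$ wins by (P2).
Hence $a$ also wins at $\pi(S')$, by Lemma~\ref{lem:basic}(c).

Suppose that $|S'|\ge2$.
By induction, $a$ can obtain a good of $S'$ by reporting a nonempty proper subset of $S'$.
So she wins at $\pi(S')$.
Let $g_b\in S'$ be a good that she receives, so that $b$ loses.
Assume that $a$ does not receive all of $S'$, and let her report $S'\setminus\{g_b\}$ instead.
By induction she then receives $|S'|-1$ approved goods, so she is not harmed.
Meanwhile $b$ wins by (P2).
Thus $\{a,b\}$ is a forbidden coalition, and this contradiction completes the induction.

At $\pi(S)$, every agent $b>a$ therefore loses.
Emptying the sets of agents $a+1,\dots,n-1$ by Lemma~\ref{lem:basic}(c) proves the lemma.
\end{proof}

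We can now finish the proof.
Partition $G$ into $S_1,\dots,S_{n-1}$ with $|S_a|=n-a$.
By Lemmas~\ref{lem:block} and~\ref{lem:basic}(b), agent $n$ loses at $(S_1,\dots,S_{n-1},\{g\})$ for every $g\in G$.
Hence $G\subseteq F_n(S_1,\dots,S_{n-1})$.
Since $|G|=K$, this contradicts Lemma~\ref{lem:basic}(a). \qed

\subsection{Two Agents}

\begin{proposition}\label{prop:two}
For $n=2$ and every $m$, some EF1 mechanism $\calM$ has $\SGIR_{\calM}(2)\le4$.
\end{proposition}

\begin{proof}
If some good $g$ has $v_1(g)>v_1([m])/2$, give $g$ to agent $1$ and all other goods to agent $2$.
Otherwise, run RR with agent $2$ picking first.
Both outcomes are EF1.

Suppose that the true profile falls under the first case.
Agent $1$ has more than half of her total value, so she gains a factor of at most $2$.
Agent $2$ cannot change the outcome alone.
A joint deviation that does not harm agent $1$ leaves $g$ with her, so agent $2$ cannot gain.

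In the second case, agent $2$ receives at least half of her total value.
By EF1, agent $1$ receives at least $(v_1([m])-\max_gv_1(g))/2\ge v_1([m])/4$.
So neither can gain a factor larger than $4$.
\end{proof}

\section{Truthfulness}

In this section, we show that a single agent can already manipulate every $(\alpha,k)$-fair mechanism.

\begin{theorem}\label{thm:truthful}
For all $n\ge2$, $\alpha\in(0,1]$, and $k\ge0$, there are $m_0$ and $\eta>0$ such that every $(\alpha,k)$-fair mechanism for $m\ge m_0$ goods has incentive ratio at least $1+\eta$.
This holds even if goods may be discarded.
In particular, for sufficiently large $m$, no truthful mechanism is $\alpha$-EF$k$, $\alpha$-PROP1, or $\alpha$-MMS.
\end{theorem}

We first prove a lemma on set families in Section~\ref{sec:rich}, and then apply it to the bundles that each of two agents can obtain.
Throughout, let $L=2\lceil n(k+2)/\alpha\rceil$ and $N=2^L$.

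\subsection{Rich Families}\label{sec:rich}

A family $\calF$ of subsets of $[N]$ is \emph{rich} if it is closed under taking subsets and, for all weights $w\in[0,1]^N$, some $B\in\calF$ has $w(B)\ge\alpha w([N])/n-k$.

\begin{lemma}\label{lem:rich}
Any two rich families $\calF_1,\calF_2$ contain nonempty sets $B_1\in\calF_1$ and $B_2\in\calF_2$ with $|B_1|=\min B_2$ and $|B_2|=\min B_1$.
\end{lemma}

\begin{proof}
Call $s\in[L]$ \emph{good} for a rich family $\calF$ if some nonempty $B\in\calF$ has $\min B\le2^s\le|B|$.
Let $J$ be the set of indices that are not good for $\calF$.
For each $s\in J$, give weight $2^{1-s}$ to every element of $I_s=\{2^{s-1}+1,\dots,2^s\}$, and give weight $0$ to all remaining elements.
Each such interval has weight $1$, so $w([N])=|J|$.

Consider a nonempty $B\in\calF$ whose elements all have positive weight, and let $\min B\in I_s$.
Since $s\in J$, we have $|B|<2^s$.
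The elements of $B$ in $I_s$ weigh at most $1$ in total, and every other element weighs at most $2^{-s}$.
So $w(B)<2$.
As $\calF$ is closed under subsets, all its members weigh less than $2$.
Richness now gives $|J|<n(k+2)/\alpha\le L/2$.

Consequently, some $s$ is good for both families.
Take $B_1\in\calF_1$ and $B_2\in\calF_2$ whose minima are at most $2^s$ and whose sizes are at least $2^s$.
Deleting elements other than the minima yields the required sizes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:truthful}}

Let $\calM$ be $(\alpha,k)$-fair.
Agents $3,\dots,n$ report the zero valuation throughout.

For each set $S\subseteq[m]$ of $N$ goods, we define two valuations.
Under $v_1^S$, the goods of $S$ are ranked from the largest index to the smallest.
Under $v_2^S$, they are ranked from the smallest index to the largest.
In both, the good of rank $j$ has value $2^{N-j}$, and goods outside $S$ have value $0$.

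Let $\calF_1(S)$ consist of all $B\subseteq[N]$ for which agent $1$ has a report that, against $v_2^S$, gives her every good whose rank under $v_2^S$ lies in $B$.
Define $\calF_2(S)$ symmetrically, for agent $2$ against $v_1^S$ and with ranks under $v_1^S$.
Both families are closed under subsets.
They are also rich: given $w$, the agent can report value $w_j$ for the good that her opponent ranks $j$-th and value $0$ outside $S$, and fairness provides the required set.

Color each $S$ by the pair $(\calF_1(S),\calF_2(S))$.
The number of colors depends only on $N$.
By Ramsey's theorem for $N$-element subsets~\cite{Ram30}, if $m$ is large enough in terms of $N$, there are $2N-1$ goods all of whose $N$-element subsets have the same color $(\calF_1,\calF_2)$.
Rename these goods $-(N-1),\dots,N-1$, preserving their order.

Take $B_1,B_2$ from Lemma~\ref{lem:rich}, and write $p=\min B_1=|B_2|$ and $q=\min B_2=|B_1|$.
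Define
\begin{align*}
X_1&=\{j-p:j\in B_1\}\subseteq\{0,\dots,N-p\}, & S_1&=\{q-N,\dots,-1\}\cup X_1,\\
X_2&=\{q-j:j\in B_2\}\subseteq\{q-N,\dots,0\}, & S_2&=X_2\cup\{1,\dots,N-p\}.
\end{align*}
Both $S_1$ and $S_2$ have $N$ elements, and both $X_1$ and $X_2$ contain good $0$.

Consider the true profile $(v_1^{S_1},v_2^{S_2})$.
The $p$ favorite goods of agent $2$ form $X_2$, and she gives rank $p+i$ to good $i$ for $0\le i\le N-p$.
So her ranks of the goods in $X_1$ form exactly $B_1\in\calF_1=\calF_1(S_2)$.
Hence agent $1$ has a report that gives her all of $X_1$.
Symmetrically, the $q$ favorite goods of agent $1$ form $X_1$, and she gives rank $q+i$ to good $-i$ for $0\le i\le N-q$.
Her ranks of the goods in $X_2$ form $B_2\in\calF_2=\calF_2(S_1)$, so agent $2$ has a report that gives her all of $X_2$.

Under truthful reports, some agent $a\in\{1,2\}$ does not receive good $0$.
The set $X_a$ is an initial segment of her ranking, and each good in it is worth more than all lower-ranked goods together.
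So her truthful bundle is worth strictly less than $X_a$.
Her values for bundles are integers below $2^N$, so misreporting multiplies her utility by more than $1+2^{-N}$.
The theorem follows with $\eta=2^{-N}$. \qed

\section{Group Incentive Ratio: Upper Bounds}

In this section, we construct approximately proportional mechanisms whose GIR does not depend on the coalition size.

\begin{theorem}\label{thm:gir}
For all $\alpha\in(0,1)$ and $R>1/(1-\alpha)$, there is an integer $D$ with the following property.
For all $n$ and $m$, some mechanism $\calM$ has $\GIR_{\calM}(c)\le R$ for every $c$, and in each of its outputs $A$, every agent $a$ satisfies
\begin{equation}\label{eq:share}
v_a(A_a)\ge\frac{\alpha}{n+D}\,v_a([m]\setminus L_a)
\end{equation}
for some set $L_a\subseteq[m]\setminus A_a$ of at most $Dn$ goods.
\end{theorem}

\begin{corollary}\label{cor:gir}
The following hold with constants independent of $n$, $m$, and $c$.
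\begin{enumerate}
\item[(a)] For every $\epsilon>0$, some mechanism with GIR at most $1+\epsilon$ is both $\Omega_\epsilon(1)$-PROP1 and $1$-out-of-$O_\epsilon(n)$ MMS.
\item[(b)] For every $\alpha\in(0,1)$, some mechanism with GIR $O_\alpha(1)$ is $(\alpha,O_\alpha(1))$-fair.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $R=1+\epsilon$ and any $\alpha\in(0,1-1/R)$.
Let $d=Dn+\lceil(n+D)/\alpha\rceil=O_\epsilon(n)$.
By~\eqref{eq:share}, $v_a([m])\le d\,(v_a(A_a)+\max_{g\notin A_a}v_a(g))$, which is $(n/d)$-PROP1.
In any partition into $d$ bundles, at least $(n+D)/\alpha$ bundles avoid $L_a$.
So~\eqref{eq:share} also gives $v_a(A_a)\ge\MMS_a^d$.

For (b), apply the theorem to some $\alpha'\in(\alpha,1)$.
For $n$ above a constant $n_0$, we have $\alpha'/(n+D)\ge\alpha/n$, and~\eqref{eq:share} implies $(\alpha,D)$-fairness.
For $n\le n_0$, use RR, which is EF1 and has GIR at most $n_0+1$.
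\end{proof}

The mechanism lets agents arrive one at a time.
Each arriving agent chooses one of several offers, made up of goods held by earlier agents.
The offers ignore the reports of later agents, and every agent keeps a constant fraction of the value that she chose.
To ensure the latter, we must withhold some goods from the offers.
The main task is to withhold only $O(n)$ goods at any time.

\subsection{The Mechanism}

Choose a rational $\beta$ with $\alpha<\beta<1-1/R$, and positive integers $H,P$ with $P/(H+P)=\beta$.
For $p\in[P]$, let
\[
\gamma_p=\frac{H+p-1}{H+P}-\frac2H.
\]
Then $\gamma_p\ge1-\beta-2/H$ and $P\gamma_p/(H+p)\ge\beta(1-1/H)-2P/H^2$.
Scaling $H$ and $P$ by a large common factor, we may therefore assume that
\begin{equation}\label{eq:params}
\gamma_p\ge\frac1R\qquad\text{and}\qquad\frac{\gamma_p}{H+p}\ge\frac{\alpha}{P}\qquad\text{for all }p\in[P].
\end{equation}

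Let $z=\lceil n/P\rceil$.
Agent $a$ belongs to \emph{phase} $p(a)=\lceil a/z\rceil\in[P]$, so each phase has at most $z$ agents.
Phase $p$ has $(H+p)z$ \emph{labels}, divided into $H+p$ \emph{groups} of size $z$.
A \emph{labeling} assigns a phase-$p$ label $\lambda_p(b,s)$ to every phase $p$, agent $b$, and \emph{position} $s\in[m]$.
It is fixed before the agents report.

A \emph{state} $(p;U_1,\dots,U_P)$ consists of a current phase $p$ and, for each $i$, a set $U_i$ of at most $z$ labels of phase $i$.
In this state, position $s$ of agent $b$ is \emph{untouched} if $\lambda_i(b,s)\notin U_i$ for all $i\ge p(b)$.
A number $t\in[m]$ is \emph{critical} for $b$ if, for some group $\Gamma$ of phase $p$,
\[
\bigl|\{s\le t: s\text{ is untouched and }\lambda_p(b,s)\notin\Gamma\}\bigr|<\gamma_{p(b)}\,t.
\]
Let $\tau_b$ be the largest critical number for $b$, or $0$ if there is none.

\begin{lemma}\label{lem:labels}
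There is an integer $D\ge P$, depending only on $H$ and $P$, such that for all $n$ and $m$ some labeling satisfies $\sum_{b=1}^n\tau_b\le Dn$ in every state.
\end{lemma}

\begin{proof}
Choose all labels independently and uniformly, and fix a state.
A position of $b$ is untouched with probability at least
\[
\prod_{i=p(b)}^P\Bigl(1-\frac1{H+i}\Bigr)=\frac{H+p(b)-1}{H+P}=\gamma_{p(b)}+\frac2H.
\]
Its phase-$p$ label lies in a given group $\Gamma$ with probability at most $1/H$.
So each position $s\le t$ is counted in the definition of criticality with probability at least $\gamma_{p(b)}+1/H$, independently of the other positions.
Hoeffding's inequality~\cite{Hoe63} and a union bound over $\Gamma$ show that $t$ is critical with probability at most $(H+P)e^{-2t/H^2}$.
Hence
\[
\mathbb E\bigl[e^{\tau_b/H^2}\bigr]\le1+(H+P)\sum_{t\ge1}e^{-t/H^2}\le1+(H+P)H^2=:\Lambda.
\]
The variables $\tau_b$ are independent, so $\Pr[\sum_b\tau_b>Dn]\le(\Lambda e^{-D/H^2})^n$.

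Since $z\le n$, the number of states is at most $P\,2^{P(H+P)z}\le Q^n$, where $Q=P\,2^{P(H+P)}$.
Take $D\ge P$ with $e^{D/H^2}>\Lambda Q$.
A union bound over the states completes the proof.
\end{proof}

Mechanism~\ref{alg:main} uses such a labeling.
When agent $b$ takes a bundle $B_b$, she \emph{lists} it in nonincreasing order of reported value, with ties broken by index.
Her list stays fixed even when goods are later taken from her.

\begin{algorithm}[t]
\caption{Sequential Offers}\label{alg:main}
\begin{algorithmic}[1]
\State Agent $1$ takes and lists $B_1=[m]$. Set $U_1=\dots=U_P=\emptyset$.
\For{$a=2,\dots,n$}
\State Set $p=p(a)$, and compute each $\tau_b$ in the state $(p;U_1,\dots,U_P)$.
\State Let $L_a$ contain, for each $b<a$, the goods that $b$ still holds among her first $\tau_b$ positions.
\For{each label $\ell$ of phase $p$}
\State Let $O_\ell$ contain each good outside $L_a$ whose holder $b$ and position $s$ have $\lambda_p(b,s)=\ell$.
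\EndFor
\State Choose $\ell$ maximizing the reported value $v_a(O_\ell)$, with ties broken by index.
\State Agent $a$ takes and lists $B_a=O_\ell$. Add $\ell$ to $U_p$.
\EndFor
\State \Return the allocation $A$ in which each agent receives the goods that she holds.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:gir}}

We first show that later agents cannot take too much from an earlier one.

\begin{lemma}\label{lem:keep}
For every reported profile and every agent $b$, we have $A_b\subseteq B_b$ and $v_b(A_b)\ge\gamma_{p(b)}v_b(B_b)$.
\end{lemma}

\begin{proof}
The inclusion holds because $b$ acquires no goods after her turn.
Write $\gamma=\gamma_{p(b)}$.
We claim that for each $t\le|B_b|$, agent $b$ always holds at least $\gamma t$ of the first $t$ goods on her list.
This is true just after her turn.

Consider the turn of a later agent $a$, who chooses label $\ell$ in phase $p$.
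If $t$ is critical for $b$, then all goods that $b$ holds among her first $t$ positions are in $L_a$, and she loses none of them.
Otherwise, let $\Gamma$ be the group containing $\ell$.
At least $\gamma t$ positions $s\le t$ are untouched and have $\lambda_p(b,s)\notin\Gamma$.
The goods in these positions were not taken from $b$ before, and are not taken now.
This proves the claim.

Let $x_1\ge\dots\ge x_r$ be the values on her list, where $r=|B_b|$, and let $x_{r+1}=0$.
Let $h_t$ be the number of goods that she finally holds among the first $t$.
Then
\[
v_b(A_b)=\sum_{t=1}^r(x_t-x_{t+1})h_t\ge\gamma\sum_{t=1}^r(x_t-x_{t+1})t=\gamma\,v_b(B_b).\qedhere
\]
\end{proof}

To prove~\eqref{eq:share}, fix an agent $a\ge2$ and let $p=p(a)$.
The set $L_a$ is disjoint from $A_a$, and $|L_a|\le Dn$ by Lemma~\ref{lem:labels}.
Her $(H+p)z$ offers partition $[m]\setminus L_a$, and she takes the best one.
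By Lemma~\ref{lem:keep}, \eqref{eq:params}, and $Pz\le n+D$,
\[
v_a(A_a)\ge\frac{\gamma_p}{(H+p)z}\,v_a([m]\setminus L_a)\ge\frac{\alpha}{n+D}\,v_a([m]\setminus L_a).
\]
The same inequalities hold for agent $1$ with $L_1=\emptyset$.

To bound the GIR, consider any coalition and let $a$ be its first member.
Her offers depend only on the reports of earlier agents, who are truthful; if $a=1$, we regard $[m]$ as her only offer.
After any deviation, her final bundle $A'_a$ is a subset of one of these offers.
Under truthful reports she takes the offer $B_a$ of largest true value.
By Lemma~\ref{lem:keep} and~\eqref{eq:params},
\[
v_a(A'_a)\le v_a(B_a)\le R\,v_a(A_a).
\]
Thus $\GIR_{\calM}(c)\le R$ for every $c$. \qed

\section{Group Incentive Ratio: Lower Bound}\label{sec:ordinal}

In this section, we show that linear growth of the GIR is unavoidable for ordinal EF1 mechanisms.

\begin{theorem}\label{thm:ordinal}
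Let $n\ge c\ge1$ and $\epsilon>0$.
For sufficiently large $m$, every ordinal EF1 mechanism $\calM$ has $\GIR_{\calM}(c)\ge c-\epsilon$.
\end{theorem}

\begin{proof}
Let $q$ be a large integer and let $m\ge nq^c$.
Fix any profile of rankings $\succ'$, and let $A'=\calM(\succ')$.
The valuation that approves every good is consistent with every ranking, so EF1 gives $|A'_a|\ge\lfloor m/n\rfloor\ge q^c$ for all $a$.
For each $a\in[c]$, choose $Z_a\subseteq A'_a$ with $|Z_a|=q^a$, and let $Y_a=Z_1\cup\dots\cup Z_a$.

We now define the true profile.
Agents outside $[c]$ have their rankings in $\succ'$.
The agents in $[c]$ share one ranking, which lists $Z_1,\dots,Z_c$ in this order and then the remaining goods.
Agent $a\in[c]$ has the binary valuation approving $Y_a$, which is consistent with this ranking.
Let $A$ be the truthful outcome.

Fix $a\in[c]$.
The mechanism would also output $A$ if all agents in $[c]$ approved exactly $Y_a$.
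So EF1 gives $|A_b\cap Y_a|\ge|A_a\cap Y_a|-1$ for every $b\in[c]$.
Summing over $b$ yields $v_a(A_a)\le(|Y_a|+c)/c$.
If the coalition $[c]$ reports its rankings in $\succ'$, then $a$ receives all of $Z_a$.
Her utility is therefore multiplied by at least
\[
\frac{c\,q^a}{q+q^2+\dots+q^a+c},
\]
which tends to $c$ as $q\to\infty$, for each $a\in[c]$.
\end{proof}

\section{Discussion and Future Directions}

We have shown that fairness forces an infinite SGIR and excludes truthfulness, whereas approximate proportionality permits a GIR independent of the coalition size.
The main question left from the conjecture of~\cite{HTYZ25} is whether a cardinal mechanism with constant GIR can guarantee EF1, or a constant fraction of the MMS.
Our arguments do not decide this.
Theorem~\ref{thm:ordinal} needs the mechanism to be blind to cardinal values, and Mechanism~\ref{alg:main} needs early agents to keep a constant fraction of their bundles however many later agents want them.

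Our quantitative bounds also leave room for improvement.
The number of goods is $2^{O(n^3)}$ in Theorem~\ref{thm:sgir} and a hypergraph Ramsey number in Theorem~\ref{thm:truthful}, and the constant $D$ in Theorem~\ref{thm:gir} is large.
It would be interesting to find, for each $n\ge3$, the least number of goods at which truthfulness and EF1 become incompatible.

\end{document}
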